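\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr L}
\newcommand{\PL}{\mathscr{PL}}
\newcommand{\QI}{\mathrm{QI}}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Automorphisms of the lattice of operator ideals]{The lattice of operator ideals: automorphisms, definability and arithmetic means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator ideals, lattice automorphisms, quasi-isometries, arithmetic means, undecidability}
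\subjclass[2020]{Primary: 47L20, 47B10; Secondary: 06D05, 03D35, 03E50, 47B47}

\begin{abstract}
This paper determines the automorphisms and the first order definable relations of the lattice of two-sided ideals of $B(H)$ and of its sublattice of principal ideals. It is proved in ZFC that every automorphism comes from two independent changes of scale, one in the index and one in the size of the s-numbers, each bi-Lipschitz in logarithmic coordinates. Thus the automorphism group is the product of two copies of the quasi-isometry group of the half-line. A relation between ideals is definable from inclusion alone if and only if it is invariant under this group and expressible in third order arithmetic. For principal ideals the same holds with second order arithmetic. In particular, both lattices have undecidable theories, of the greatest possible complexity.

Among the consequences: the identity is the only automorphism that commutes with the arithmetic mean, and inclusion together with the arithmetic mean defines the product of ideals, the class of Banach ideals, and every other notion expressible in third order arithmetic. Two questions of Kaftal and Weiss are also answered. Their theorems on unions of chains of ideals are equivalent to the continuum hypothesis, and the existence of a gap between nonzero ideals is equivalent to that of a nonprincipal ultrafilter on $\N$.
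\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

In 1941 Calkin \cite{Ca} described the two-sided ideals of $B(H)$ by their s-number sequences. Although this description is simple, the lattice $\LL$ that the ideals form is not. Brown, Pearcy and Salinas \cite{BPS} asked whether its largest element $K(H)$ is the sum of two smaller ones. Blass and Weiss \cite{BW} showed that it is under the continuum hypothesis, and by the work of Blass \cite{Bl} and of Blass and Shelah \cite{BS} the question is independent of ZFC. Salinas \cite{Sa} investigated nests of ideals. Kaftal and Weiss \cite{KW}, whose paper is our starting point and the closest earlier work, proved density and gap theorems for $\LL$, for the lattice $\PL$ of principal ideals, and for several sublattices of $\PL$.

The lattice carries a further operation, the arithmetic mean $I\mapsto I_a$. By the theorem of Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} it governs commutator spaces, and with them traces (see also \cite{KWt}). The density theorems of \cite{KW} were proved in order to relate this operation to the order of $\LL$.

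These results concern particular properties of the lattice. The aim of this paper is to answer three questions about the lattice as a whole. What are its symmetries? Which properties of an ideal are determined by its position among the other ideals? Is there a procedure for deciding statements of the kind exemplified by the density, gap and decomposition theorems? We are not aware of an earlier answer to any of them.

Section \ref{S:2} fixes the notation and represents a principal ideal by a subset of the plane. The point $(k,l)$ stands for $2^{-l}$ times a projection of rank $2^k$. The quasi-isometry group $\QI$ of the half-line acts on each coordinate, and so $\QI\times\QI$ acts on $\LL$. The power maps $I\mapsto I^p$ are the simplest of these automorphisms.

In Section \ref{S:3} we recover the plane from the lattice. We call an ideal a \emph{staircase} if it is generated by a sequence of points that move apart in both coordinates. Theorem \ref{T:stair} characterizes the staircases by inclusion alone. Theorem \ref{T:align} does the same for the relations ``the steps of these two staircases have the same ranks'' and ``they have the same sizes''. A model for this step is the recovery of light rays from the causal order in Zeeman's theorem \cite{Ze}. Here, however, individual points are invisible, since changing finitely many s-numbers does not change an ideal.

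For the same reason, a staircase gives access only to the quotient $\mathcal P(\N)/\mathrm{Fin}$. Rigidity of such quotients typically depends on set theory. This is so for $\mathcal P(\N)/\mathrm{Fin}$ itself and for the Calkin algebra \cite{PW,Fa}; see the survey \cite{FGVV}. In Section \ref{S:4} we show that the lattice also sees the action of the increasing maps on this quotient, and that this action suffices to recover $\mathcal P(\N)$ together with the arithmetic of $\N$ (Theorem \ref{T:arith}). The idea that a quotient by the finite sets can become rigid, and can interpret arithmetic, when enough maps act on it comes from work on quotients of the infinite symmetric group \cite{ACM,Tr,ST}.

Section \ref{S:5} contains the first main result (Theorem \ref{T:aut}): with no additional axioms,
\[
\operatorname{Aut}(\LL)\cong\operatorname{Aut}(\PL)\cong\QI\times\QI .
\]

Section \ref{S:6} contains the second (Theorem \ref{T:def}). A relation on $\LL$ that is first order definable from inclusion must be invariant under $\QI\times\QI$, and must be expressible in third order arithmetic, i.e., by quantifying over integers, reals and sets of reals. We prove that these two conditions are also sufficient. For instance, being principal, being countably generated, and having a generator with the $\Delta_{1/2}$-condition are all first order lattice properties. The theories of $\PL$ and $\LL$ are computably equivalent to true second and third order arithmetic respectively (Corollary \ref{C:theory}), so the third question has a negative answer. The passage from a coding of arithmetic to a description of all definable relations follows the pattern introduced by Slaman and Woodin for degree structures \cite{Sl}.

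In Section \ref{S:7} we add the arithmetic mean. No automorphism other than the identity commutes with it (Theorem \ref{T:am}). Consequently every relation expressible in third order arithmetic is definable from inclusion and the relation $J\subset[I,B(H)]$. We also find the automorphisms that preserve products.

In Section \ref{S:8} we use staircases to answer the two set-theoretic questions raised in \cite{KW}: whether the continuum hypothesis is needed for the results there on unions of chains, and whether the existence of gaps is equivalent to Zorn's Lemma.

\section{Notations and preliminary results}\label{S:2}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, and an \emph{ideal} is a two-sided ideal of $B(H)$ other than $\{0\}$ and $B(H)$. The smallest element of $\LL$ is the ideal $F$ of finite rank operators. We write $c_0^*$ for the cone of nonincreasing null sequences, $\Sigma(I)\subset c_0^*$ for the set of s-number sequences of the operators in $I$, and $(\xi)$ for the ideal generated by $\operatorname{diag}\xi$. The ampliations are $(D_m\xi)_n=\xi_{\lceil n/m\rceil}$, and $\omega$ is the harmonic sequence $\omega_n=1/n$. We use the following standard facts (see \cite[Section 2]{KW}):
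\[
(\xi)\subset(\eta)\iff\xi=O(D_m\eta)\text{ for some }m,
\]
\[
(\xi)+(\eta)=(\max(\xi,\eta)),\qquad(\xi)\cap(\eta)=(\min(\xi,\eta)).
\]
A sequence satisfies the $\Delta_{1/2}$-condition if $D_2\xi=O(\xi)$.

Every ideal is the directed union of its principal subideals. The principal ideals are exactly the \emph{compact} elements of $\LL$: those which, whenever they are contained in a sum of ideals, are contained in a finite subsum. Hence every automorphism of $\LL$ restricts to one of $\PL$, and every automorphism of $\PL$ extends uniquely to $\LL$.

\emph{Definable} always means first order definable. Unless more is specified, the language is that of inclusion and no parameters are allowed. Sums, intersections and $F$ are definable in both lattices. In $\LL$ so is the sum of any definable family, being its least upper bound.

Let $\N=\{0,1,2,\dots\}$. For points $p=(k,l)$ and $q=(k',l')$ of $\N^2$ put
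\[
d(p,q)=\max(k-k',\,l'-l,\,0),\qquad p\wedge q=(\min(k,k'),\max(l,l')).
\]
The function $d$ is not symmetric, but it satisfies the triangle inequality. Moreover $\max(d(p,q),d(q,p))=\|p-q\|_\infty$ and $d(r,p\wedge q)=\max(d(r,p),d(r,q))$. Let $\chi_p\in c_0^*$ be the sequence whose first $2^k$ entries equal $2^{-l}$ and whose other entries vanish. Then $\min(\chi_p,\chi_q)=\chi_{p\wedge q}$.

Call $T\subset\N^2$ \emph{admissible} if each value of the second coordinate occurs only finitely often in $T$. For such $T$, with $q$ running over $T\cup\{(0,0)\}$, put
\[
\xi^T=\sup_q\chi_q,\qquad\gen T=(\xi^T),\qquad d(p,T)=\min_qd(p,q).
\]

\begin{lemma}\label{L:plane}
Let $T$ and $T'$ be admissible.
\begin{enumerate}
\item[(i)] $\gen T\subset\gen{T'}$ if and only if $d(\,\cdot\,,T')$ is bounded on $T$.
\item[(ii)] $\gen T+\gen{T'}=\gen{T\cup T'}$ and $\gen T\cap\gen{T'}=\gen{\{p\wedge q\mid p\in T,\ q\in T'\}}$.
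\item[(iii)] Every principal ideal other than $F$ is generated by an infinite sequence of points that is strictly increasing in both coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\N$, the inequality $d(p,T')\le c$ is equivalent to $\chi_p\le2^cD_{2^c}\xi^{T'}$. This gives (i), and (ii) follows from the formulas for sums and intersections.

For (iii), let $\xi$ have infinite support and $\xi_1=1$, and put $T=\{(k,l)\mid2^{-l}\le\xi_{2^k}\}$. Then $\xi^T\le\xi\le2D_2\xi^T$. Keep only those $p\in T$ for which $\chi_p$ is maximal. This does not change $\xi^T$ and leaves a sequence of the required kind.
\end{proof}

For a principal ideal $I$ we write $d(p,I)=d(p,T)$, where $T$ is a chosen generating set. Another choice changes this function by a bounded amount. By the lemma, $I\subset J$ implies $d(\,\cdot\,,J)\le d(\,\cdot\,,I)+O(1)$, and
\begin{equation}\label{E:minmax}
\begin{aligned}
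d(p,I+J)&=\min(d(p,I),d(p,J))+O(1),\\
d(p,I\cap J)&=\max(d(p,I),d(p,J))+O(1).
\end{aligned}
\end{equation}

Sequences of natural numbers need only be defined for large indices. If $k=(k_i)$ and $l=(l_i)$ are two such sequences and $l_i\to\infty$, we write $\gen{k,l}$ for the ideal generated by the points $(k_i,l_i)$. Composition is written by juxtaposition, so that $k\sigma=(k_{\sigma(i)})$ and $\varphi k=(\varphi(k_i))$.

\begin{definition}
A sequence $k$ is \emph{sparse} if $k_{i+1}-k_i\to\infty$. A \emph{staircase} is an ideal $P=\gen{k,l}$ with $k$ and $l$ sparse, and the points $p_i=(k_i,l_i)$ are its \emph{corners}. For $X\subset\N$ let $P_X=\gen{\{p_i\mid i\in X\}}$. If $X$ is infinite, we call $P_X$ a \emph{substaircase} of $P$ and write $P_X\sqsubseteq P$.
\end{definition}

The corners of a staircase satisfy
\begin{equation}\label{E:apart}
d(p_i,p_j)\to\infty\quad\text{as }\max(i,j)\to\infty,\ i\ne j.
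\end{equation}

\begin{lemma}\label{L:basic}
Let $P$ and $P'$ be staircases with corners $p_i$ and $p'_i$.
\begin{enumerate}
\item[(i)] $P_X\subset P_Y$ if and only if $X\setminus Y$ is finite.
\item[(ii)] If $P\subset J_1+\dots+J_n$, there is a partition $\N=X_1\cup\dots\cup X_n$ with $P_{X_r}\subset J_r$ for all $r$.
\item[(iii)] $P=P'$ if and only if $p'_i=p_{i+s}+O(1)$ for some integer $s$, which is then unique.
\item[(iv)] If $I$ is principal and $J\not\subset I$, then $J$ contains a staircase that is not contained in $I$.
\item[(v)] Let $k,l$ be sparse, $\sigma$ strictly increasing, and $h$ nondecreasing and unbounded. Then
\begin{align*}
\gen{k,l\sigma}\subset\gen{h,l}&\iff k\le h\sigma+O(1),\\
\gen{k\sigma,l}\subset\gen{k,h}&\iff l\ge h\sigma-O(1).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from \eqref{E:apart}. In (ii) we may take the $J_r$ principal by compactness, and then \eqref{E:minmax} applies.

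(iii) If $P=P'$, there is $c$ such that for each large $i$ we have $d(p'_i,p_j)\le c$ and $d(p_j,p'_{i'})\le c$ for some $j$ and $i'$. By \eqref{E:apart}, $i'=i$ for large $i$, so $\|p'_i-p_j\|_\infty\le c$. By symmetry and sparseness, $i\mapsto j$ is an increasing bijection between cofinite sets, hence eventually a translation. The converse is clear.

(iv) Choose $\gen T\subset J$ with $d(\,\cdot\,,I)$ unbounded on $T$. Along a sequence in $T$ on which $d(\,\cdot\,,I)\to\infty$, both coordinates tend to infinity. Pass to a sparse subsequence.

(v) For fixed $c$ and large $i$, the inequality $l_j\le l_{\sigma(i)}+c$ holds exactly when $j\le\sigma(i)$, and $k_j\ge k_{\sigma(i)}-c$ holds exactly when $j\ge\sigma(i)$. Now apply Lemma \ref{L:plane}(i).
\end{proof}

Let $\QI$ consist of the nondecreasing maps $\varphi:\N\to\N$ such that, for some $c\ge1$,
\[
c^{-1}(m-n)-c\le\varphi(m)-\varphi(n)\le c(m-n)\qquad(m\ge n),
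\]
two maps being identified when their difference is bounded. Under composition this is the quasi-isometry group of the half-line; its elements can also be represented by bi-Lipschitz homeomorphisms (see \cite{San}). For $\varphi,\psi\in\QI$ set
\[
\Phi_{\varphi,\psi}\gen T=\gen{\{(\varphi(k),\psi(l))\mid(k,l)\in T\}}.
\]

\begin{proposition}\label{P:action}
The map $(\varphi,\psi)\mapsto\Phi_{\varphi,\psi}$ is an injective homomorphism of $\QI\times\QI$ into $\operatorname{Aut}(\PL)$.
\end{proposition}

\begin{proof}
The map $\varphi\times\psi$ preserves admissibility and increases $d$ by at most a constant factor. By Lemma \ref{L:plane}(i), $\Phi_{\varphi,\psi}$ is well defined, preserves inclusion, and depends only on the classes of $\varphi$ and $\psi$. So we have a group action by automorphisms.

If $\varphi$ or $\psi$ is not the identity of $\QI$, choose $k$ with $k_{i+1}/k_i\to\infty$ and $|\varphi(k_i)-k_i|+|\psi(k_i)-k_i|\to\infty$. Since $\varphi(k_i)\asymp k_i$, Lemma \ref{L:basic}(iii) shows that $\gen{\varphi k,\psi k}\ne\gen{k,k}$.
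\end{proof}

The ideals with a $\Delta_{1/2}$ generator are the ideals $\gen{\mathrm{id},g}$ where $g$ is nondecreasing, is unbounded and has bounded increments. Here $g(j)=-\log_2\xi_{2^j}+O(1)$, so the ideal determines $g$ up to a bounded function. For such $g$,
\begin{equation}\label{E:delta}
\Phi_{\varphi,\psi}\gen{\mathrm{id},g}=\gen{\mathrm{id},\psi g\varphi^{-1}}.
\end{equation}
In particular, $\Phi_{\varphi,\psi}$ fixes $(\omega)=\gen{\mathrm{id},\mathrm{id}}$ if and only if $\varphi=\psi$ in $\QI$.

\section{Staircases, ladders and alignment}\label{S:3}

The next definition can be read in $\PL$ or in $\LL$. Unless one of the lattices is named, the results of this section hold with either reading.

\begin{definition}
\begin{enumerate}
\item[(i)] $A$ \emph{avoids} $I$ if $I\subset A+L$ implies $I\subset L$ for every $L$.
\item[(ii)] $J$ is a \emph{part} of $I$ if, for some $L$, it is the smallest ideal such that $I\subset J+L$.
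\end{enumerate}
\end{definition}

\begin{lemma}\label{L:parts}
Let $P$ be a staircase with corners $p_i$.
\begin{enumerate}
\item[(i)] Every part of a principal ideal $I$ is principal and is contained in $I$.
\item[(ii)] The parts of $P$ are the ideals $P_X$, $X\subset\N$.
\item[(iii)] If $A$ is principal and $d(p_i,A)\to\infty$, then $A$ avoids every $P_X$.
\item[(iv)] $P_X\cap P_{\N\setminus X}$ is generated by those points $p_i\wedge p_{i+1}$ for which exactly one of $i,i+1$ lies in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion $I\subset J+L$ remains true if $J$ is replaced by $I$, or by a suitable principal subideal of $J$.

(ii) Let $J$ be the smallest ideal with $P\subset J+L$. Lemma \ref{L:basic}(ii) gives $X$ with $P_X\subset J$ and $P_{\N\setminus X}\subset L$, whence $J=P_X$. Conversely, by Lemma \ref{L:basic}(i) and (ii), $P_X$ is the smallest $J$ with $P\subset J+P_{\N\setminus X}$.

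(iii) This follows from Lemma \ref{L:basic}(ii), because $P_Y\subset A$ only for finite $Y$.

(iv) Use Lemma \ref{L:plane}(ii) and the fact that $d(p_i\wedge p_j,\,p_m\wedge p_{m+1})=0$ for $i\le m<j$.
\end{proof}

\begin{theorem}\label{T:stair}
A principal ideal $I\ne F$ is a staircase if and only if it has two parts whose intersection $A$ has the following property.
\begin{enumerate}
\item[(S)] Whenever $I\subset J+L$, there are parts $J'\subset J$ and $L'\subset L$ of $I$ such that $I=J'+L'$, $J'\cap L'\subset A$, and $A$ avoids both $J'$ and $L'$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $I$ is a staircase, take the parts given by the even and by the odd corners. Then $A$ is generated by all the points $p_i\wedge p_{i+1}$, and $d(p_i,A)\to\infty$ by \eqref{E:minmax} and \eqref{E:apart}. Property (S) follows from Lemmas \ref{L:basic}(ii) and \ref{L:parts}.

Conversely, assume (S). The ideal $A$ is principal, and the choice $J=I$, $L=F$ shows that it avoids $I$. Write $I=\gen T$, where $T=\{t_0,t_1,\dots\}$ is strictly increasing in both coordinates. Then $d(t_i,t_j)\ge|i-j|$ and $d(t_i,(0,0))\ge i$.

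\smallskip
\emph{Step 1. We can replace $T$ by a subsequence that still generates $I$ and for which $d(t\wedge t',A)$ is bounded over all distinct $t,t'\in T$.}

Say that indices $i<j$ are \emph{$c$-joined} if $d(t_m\wedge t_{m+1},A)>c$ for $i\le m<j$. We claim that there is $c$ with the following property: if $2c\le i<j$ and $i,j$ are $c$-joined, then some $t\in T$ satisfies $d(t_i,t)\le c$ and $d(t_j,t)\le c$.

Suppose not. Then for every $n$ there are $n$-joined indices $j_n>i_n\ge2n$ such that the sets
\[
T'_n=\{t\in T\mid d(t_{i_n},t)\le n\},\qquad T''_n=\{t\in T\mid d(t_{j_n},t)\le n\}
\]
are disjoint. These sets are finite and contain no $t_m$ with $m<n$. Restricting $n$ to a suitable infinite set, we may therefore assume that all of them are pairwise disjoint. Put $J=\gen{T\setminus\bigcup T'_n}$ and $L=\gen{T\setminus\bigcup T''_n}$. Then $I=J+L$, $d(t_{i_n},J)\to\infty$ and $d(t_{j_n},L)\to\infty$.

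Let $J'$ and $L'$ be given by (S). There is $c_0$ such that every $t\in T$ satisfies $d(t,J')\le c_0$ or $d(t,L')\le c_0$. For large $n$, the first inequality fails at $t_{i_n}$ and the second fails at $t_{j_n}$. So there is $m\in[i_n,j_n)$ with $d(t_m,L')\le c_0$ and $d(t_{m+1},J')\le c_0$. Since $J'\cap L'\subset A$, formula \eqref{E:minmax} bounds $d(t_m\wedge t_{m+1},A)$ independently of $n$. But this number exceeds $n$. The claim is proved.

Split the indices $i\ge2c$ into maximal intervals of $c$-joined indices. If $t$ is as in the claim for $i<j$, then $d(t_m,t)\le c$ for all $m\in[i,j]$, by the monotonicity of the coordinates. In particular $j-i\le2c$, so the intervals are finite. If $t$ precedes $t_i$ we may replace it by $t_i$, and if it follows $t_j$ we may replace it by $t_j$. Thus each interval contains a point $t$ with $d(t_m,t)\le c$ throughout the interval. Choose one from each. The chosen points generate $I$.

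Between two chosen points $t$ and $t'$ there is a break, that is, an index $m$ with $d(t_m\wedge t_{m+1},A)\le c$. As $d(t\wedge t',t_m\wedge t_{m+1})=0$, we get $d(t\wedge t',A)\le c$. From now on $T$ denotes the set of chosen points.

\smallskip
\emph{Step 2. A sparse subsequence of $T$ generates $I$.}

Put $s(t)=d(t,T\setminus\{t\})$ and $T_r=\{t\in T\mid s(t)>r\}$. Since $d(t,t\wedge t')=d(t,t')$, Step 1 gives $d(t,A)\le s(t)+c$. Hence
\begin{equation}\label{E:low}
\gen{T\setminus T_r}\subset A\quad\text{for every }r.
\end{equation}
Because $A$ avoids $I$, it follows that $I=\gen{T_r}$ for every $r$.

Suppose that $s$ takes only finitely many values infinitely often. Then for large $r$ it tends to infinity along the infinite set $T_r$. Consecutive points $t=(k,l)$ and $t'=(k',l')$ of $T_r$ satisfy $k'-k\ge s(t')$ and $l'-l\ge s(t)$. So $I$ is a staircase.

Otherwise we can choose a subsequence $Y\subset T$, sparse in both coordinates, on which $s$ still takes infinitely many values infinitely often. Apply (S) to $J=\gen Y$ and $L=\gen{T\setminus Y}$. For $t\in Y$ we have $s(t)\le d(t,L')+O(1)$. Since $I=J'+L'$, there is therefore $r_0$ with $\gen{Y\cap T_{r_0}}\subset J'$. On the other hand, \eqref{E:low} gives $J'\subset A+\gen{Y\cap T_r}$, and $A$ avoids $J'$. Thus
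\[
\gen{Y\cap T_{r_0}}\subset J'\subset\gen{Y\cap T_r}\quad\text{for every }r.
\]
By Lemma \ref{L:basic}(i), no value above $r_0$ is taken infinitely often on $Y$. This is a contradiction.
\end{proof}

We next recover the two coordinate directions.

\begin{definition}
Let $P,R$ be staircases and $\varepsilon\in\{1,2\}$. Write $P\sqsubseteq_\varepsilon R$ if the $\varepsilon$-th coordinates of the corners of $P$ stay within bounded distance of the set of $\varepsilon$-th coordinates of the corners of $R$. Write $P\equiv_\varepsilon R$ if $P\sqsubseteq_\varepsilon R$ and $R\sqsubseteq_\varepsilon P$. We call these the \emph{alignment relations}.
\end{definition}

They are well defined by Lemma \ref{L:basic}(iii). As in the proof of that statement, $P\equiv_\varepsilon R$ means that the two sequences of $\varepsilon$-th coordinates have bounded difference after a (unique) translation of the index.

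The \emph{halves} of a staircase $P$ are the two substaircases formed by its even and by its odd corners. By Lemma \ref{L:parts}(iv), their intersection is the staircase with corners $p_i\wedge p_{i+1}$. The same lemma characterizes them in the lattice: among the pairs of parts of $P$ that have sum $P$ and no common substaircase, they form the unique unordered pair with largest intersection.

\begin{definition}
A \emph{ladder} is a triple $(P,U,W)$ of staircases such that $P+U$ is a staircase with halves $P$ and $U$, and $W$ is a half of $P\cap U$. A \emph{subladder} of it is a ladder $(P',U',W')$ with $P'\sqsubseteq P$, $U'\sqsubseteq U$ and $W'\sqsubseteq W$.
\end{definition}

List the corners of $P+U$ in order as $\dots,p_i,u_i,p_{i+1},u_{i+1},\dots$. The corners of $W$ are either the points $p_i\wedge u_i$ or the points $u_i\wedge p_{i+1}$. We say that the ladder has \emph{type} $1$ or \emph{type} $2$ accordingly. In both cases a corner of $W$ has the form $w=p\wedge u$ for neighboring corners $p$ and $u$, and we call $(p,u,w)$ a \emph{rung}. In type $\varepsilon$, the point $w$ takes its $\varepsilon$-th coordinate from $p$ and its other coordinate from $u$. Therefore
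\begin{equation}\label{E:type}
W\equiv_\varepsilon P,\quad\text{and no substaircase $W'$ of $W$ satisfies }W'\sqsubseteq_{3-\varepsilon}P.
\end{equation}

\begin{lemma}\label{L:ladder}
\begin{enumerate}
\item[(i)] Two ladders have the same type if and only if they have subladders whose componentwise sum is a ladder having both of these as subladders.
\item[(ii)] $P\sqsubseteq_\varepsilon R$ if and only if every substaircase of $P$ has a substaircase $P'$ for which there are $R'\sqsubseteq R$, $U\sqsubseteq P$ and $W$ such that $(P',U,W)$ and $(R',U,W)$ are ladders of type $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:type}, a subladder has the same type as the ladder, so the condition is sufficient. Given two ladders of the same type, choose rungs from them alternately, so that the $n$-th rung exceeds all earlier ones by at least $n$ in both coordinates. The rungs taken from each ladder form a subladder, and all the chosen rungs together form the required ladder.

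(ii) If $P\not\sqsubseteq_\varepsilon R$, there is a substaircase of $P$ along which the distance from the $\varepsilon$-th coordinate to those of $R$ tends to infinity. It has no substaircase $P'$ as described, since \eqref{E:type} would give $P'\equiv_\varepsilon W\equiv_\varepsilon R'$.

Conversely, let $P\sqsubseteq_\varepsilon R$, and fix a substaircase of $P$. Choose inductively a corner $p'_n$ of it and a corner $r_n$ of $R$ whose $\varepsilon$-th coordinates differ by $O(1)$, and then a corner $u_n$ of $P$. Do this so that, in both coordinates, $u_n$ exceeds $p'_n$ and $r_n$ by at least $n$, and $p'_{n+1}$ and $r_{n+1}$ exceed $u_n$ by at least $n$. These sequences define $P'$, $R'$ and $U$. For $\varepsilon=1$ take $W$ with corners $p'_n\wedge u_n=r_n\wedge u_n+O(1)$. For $\varepsilon=2$ take $W$ with corners $u_n\wedge p'_{n+1}=u_n\wedge r_{n+1}+O(1)$.
\end{proof}

\begin{theorem}\label{T:align}
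\begin{enumerate}
\item[(i)] The set of staircases and the relations $\sqsubseteq$, $\sqsubseteq_1$, $\sqsubseteq_2$ are definable in $\PL$.
\item[(ii)] There are formulas with parameters which, read in $\LL$, express these three relations correctly whenever their arguments are staircases.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:stair} and Lemma \ref{L:parts} take care of the staircases and of $\sqsubseteq$, hence of halves, ladders and subladders. With a reference ladder of type $\varepsilon$ as a parameter, Lemma \ref{L:ladder} defines first the two types and then $\sqsubseteq_\varepsilon$ and $\sqsubseteq_{3-\varepsilon}$. When the arguments are staircases, all the ideals to which these definitions apply Theorem \ref{T:stair} arise from the arguments and the parameters by taking parts, finite sums and finite intersections. They are therefore principal. This proves (ii).

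For (i) it remains to distinguish the two types without a parameter. Consider the statement
\begin{quote}
for every staircase $P$ and every principal $A\ne F$ there is a staircase $R\subset A$ with $R\equiv_\varepsilon P$.
\end{quote}
It is true for $\varepsilon=1$. Indeed, a generating set of $A$ has unbounded first coordinates, so for $P=\gen{k,l}$ we have $\gen{k,l'}\subset A$ as soon as $l'$ grows fast enough. It is false for $\varepsilon=2$. Indeed, take $A=\gen{\mathrm{id},l}$. By Lemma \ref{L:basic}(v), $\gen{k',l}\subset A$ forces $k'_i\le i+O(1)$, which is impossible for sparse $k'$.
\end{proof}

\section{Frames and the interpretation of arithmetic}\label{S:4}

All the definitions in this section involve only $F$, staircases, and the relations $\subset$, $\sqsubseteq$, $\sqsubseteq_1$, $\sqsubseteq_2$. A staircase matches a sequence of first coordinates with a sequence of second coordinates. We first show that such matchings can be composed.

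\begin{lemma}\label{L:compose}
For staircases $P\equiv_2R\equiv_1P'$, write $P=\gen{k,l}$, $R=\gen{k',l}$, $P'=\gen{k',l'}$, and put $[P,R,P']=\gen{k,l'}$. This operation is definable.
\end{lemma}

\begin{proof}
We claim that $\gen{k,l'}$ is the only staircase $W\equiv_1P$ such that
\[
W_0\equiv_1P_0\equiv_2R_0\equiv_1P'_0\quad\Longrightarrow\quad W_0\equiv_2P'_0
\]
for all substaircases $W_0,P_0,R_0,P'_0$ of $W,P,R,P'$ respectively. Write $W=\gen{k,l''}$. The hypothesis says that the four substaircases have the same index set modulo finite sets. So the condition says that $W_X\equiv_2P'_X$ for every infinite $X$. This holds if $l''=l'$. Conversely, the case $X=\N$ gives $l''_i=l'_{i+s}+O(1)$ for some $s$. Then $X+s$ and $X$ agree modulo finite sets for every $X$, so $s=0$.
\end{proof}

We use the following three objects.
\begin{itemize}
\item $\Sp$ is the set of sparse sequences modulo bounded ones, ordered by $k\le k'+O(1)$.
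\item $\MM$ is the monoid of germs at infinity of strictly increasing integer functions, ordered by eventual domination.
\item $\BB$ is the Boolean algebra $\mathcal P(\N)/\mathrm{Fin}$.
\end{itemize}
The monoid $\MM$ acts on $\Sp$ by $k\mapsto k\sigma$, and on $\BB$ by taking images.

Fix a staircase $Z=\gen{x,y}$ with a numbering of its corners. We represent these objects by ideals as follows.
\begin{itemize}
\item $X\in\BB$ is represented by $Z_X$. These ideals are $F$ and the substaircases of $Z$.
\item $k\in\Sp$ is represented by $\gen{k,y}$. These are the staircases $R\equiv_2Z$, and they form the \emph{first copy} of $\Sp$.
\item $l\in\Sp$ is also represented by $\gen{x,l}$. These are the staircases $R\equiv_1Z$, and they form the \emph{second copy} of $\Sp$.
\item $\sigma\in\MM$ is represented by $\gen{x\sigma,y}$. These are the staircases $R\equiv_2Z$ with $R\sqsubseteq_1Z$.
\end{itemize}
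Each of the four representations is one-to-one.

\begin{proposition}\label{P:ops}
The following are definable with parameter $Z$, by formulas that do not depend on $Z$.
\begin{enumerate}
\item[(i)] The orders of $\BB$, of $\MM$, and of the two copies of $\Sp$.
\item[(ii)] The map $(k,l)\mapsto\gen{k,l}$, where $k$ is in the first copy of $\Sp$ and $l$ is in the second.
\item[(iii)] The composition of $\MM$ and its actions on $\BB$ and on the two copies of $\Sp$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{L:basic}(i) and (v), the order is reverse inclusion on the second copy of $\Sp$ and inclusion in the other three cases.

(ii) $\gen{k,l}=[\gen{k,y},Z,\gen{x,l}]$.

(iii) Given $\gen{x\sigma,y}$, the staircase $\gen{x\sigma,y\sigma}$ is the substaircase of $Z$ that is $\equiv_1$ to it. Likewise $\gen{x\sigma,l\sigma}$ is the substaircase of $\gen{x,l}$ that is $\equiv_1$ to it. Next, $\gen{k\sigma,y\sigma}$ is the substaircase of $\gen{k,y}$ that is $\equiv_2\gen{x\sigma,y\sigma}$. Now
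\begin{align*}
\gen{k\sigma,y}&=[\gen{k\sigma,y\sigma},\gen{x\sigma,y\sigma},\gen{x\sigma,y}],\\
\gen{x,l\sigma}&=[Z,\gen{x\sigma,y},\gen{x\sigma,l\sigma}].
\end{align*}
The composition $\tau\sigma$ in $\MM$ is the case $k=x\tau$ of the first formula. Finally, for infinite $X$, we have $\sigma X=Y$ exactly when the substaircase of $\gen{x\sigma,y}$ that is $\equiv_2Z_X$ is also $\equiv_1Z_Y$.
\end{proof}

The invertible elements of $\MM$ are the translations, and $S(i)=i+1$ is the least of them above the identity. The solutions $\delta\in\MM$ of $\delta S=S^2\delta$ are the maps $\delta(i)=2i+c$, $c\in\mathbb Z$. Renumbering the corners of $Z$ as $(x_{i+s},y_{i+s})$ changes the element of $\MM$ represented by a given ideal from $2i+c$ to $2i+c+s$. So a solution singles out exactly one numbering, the one for which $\delta(i)=2i$.

\begin{definition}
A \emph{frame} is a pair $(Z,\Delta)$, where $Z$ is a staircase and $\Delta$ represents a solution of $\delta S=S^2\delta$. We always number the corners of $Z$ so that $\delta(i)=2i$.
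\end{definition}

Thus the set of frames is definable, and a frame determines $x,y\in\Sp$. By \emph{second order arithmetic} we mean the structure $(\N,\mathcal P(\N),+,\times,\in)$, and \emph{third order arithmetic} has the additional sort $\mathcal P(\mathcal P(\N))$. Functions $\N\to\N$ are coded by sets in the usual way.

\begin{theorem}\label{T:arith}
Consider the structure formed by the ordered monoid $\MM$, the Boolean algebra $\BB$, the action of $\MM$ on $\BB$, and the element $\delta(i)=2i$. A copy of second order arithmetic is definable in it. The following maps on this copy are also definable:
\begin{enumerate}
\item[(i)] the map taking $Y\subset\N$ to its class in $\BB$;
\item[(ii)] the map taking an eventually strictly increasing function to its germ in $\MM$.
\end{enumerate}
In particular, this structure has no automorphism other than the identity.
\end{theorem}

\begin{proof}
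\emph{Numbers.} Represent $n\in\N$ by $S^n$, so that addition is composition. For $m\ge1$, the map $\mu_m(i)=mi$ is the only element $\mu\in\MM$ with $\mu S=S^m\mu$ and $\mu\delta=\delta\mu$. The identity $\mu_mS^n=S^{mn}\mu_m$ defines multiplication.

\emph{The powers of two.} Suppose that $\delta X=X$ in $\BB$. Then a large integer lies in $X$ if and only if it is even and its half lies in $X$. Hence $X$ is, modulo finite sets, a finite union of orbits $\{m2^j\mid j\in\N\}$ with $m$ odd. So the class $E$ of $\{2^j\mid j\in\N\}$ is definable: it is the only nonzero such $X$ that is disjoint from $\mu_m\N$ for all odd $m>1$.

\emph{Two block maps.} Define $\tau,\rho\in\MM$ by
\[
\tau(2^j+n)=2\cdot2^j+n,\qquad\rho(2^j+n)=3\cdot2^j+n\qquad(0\le n<2^j).
\]
The relation ``$\sigma$ and $\sigma'$ agree on $X$'' is definable, since it means that $\sigma\kappa=\sigma'\kappa$ for all $\kappa\in\MM$ with $\kappa\N\subset X$. Now $\tau$ is the only $\sigma\in\MM$ such that $\sigma$ agrees with $\mu_2$ on $E$, and $\sigma S$ agrees with $S\sigma$ on the complement of $S^{-1}E$. The same description with $\mu_3$ defines $\rho$.

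\emph{Sets.} We store a set by repeating longer and longer initial segments of it. For $Y\subset\N$ let $Y^\sharp\in\BB$ be the class of
\[
\{2^j+n\mid j\in\N,\ n\in Y,\ n<2^j\}.
\]
Then
\[
n\in Y\iff S^nE\subset Y^\sharp\quad\text{in }\BB.
\]
So $Y\mapsto Y^\sharp$ is one-to-one and membership is definable.

The range of this map is defined by the equation $\tau X=X\cap\tau\N$. Indeed, the equation says that there is $j_0$ such that
\[
2^j+n\in X\iff2^{j+1}+n\in X\qquad(j\ge j_0,\ n<2^j).
\]
Every $Y^\sharp$ has this property. Conversely, if $X$ has it, then $X=Y^\sharp$, where $Y$ is the set of $n$ such that $2^j+n\in X$ for all large $j$. We now have a copy of second order arithmetic in which every subset of $\N$ occurs.

\emph{The two maps.} If $2^j\le i<2^{j+1}$, then $\rho(i)=2^{j+1}+i$. Hence the class of $Y$ is the unique $X\in\BB$ with $\rho X=Y^\sharp\cap\rho\N$. This proves (i).

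Two distinct elements of $\MM$ take some infinite set to disjoint sets. So the germ of $h$ is the unique $\sigma\in\MM$ that takes the class of $Y$ to the class of $h(Y)$ for every $Y$. This proves (ii).

An automorphism of the structure fixes every number, hence every $Y^\sharp$. By (i) and (ii) it fixes $\BB$ and $\MM$ pointwise.
\end{proof}

\section{Automorphisms of the ideal lattice}\label{S:5}

A frame with $Z=\gen{x,y}$ provides only a sparse grid in the plane. To reach all coordinates we use two principal ideals that are not staircases:
\[
G_1=\gen{\mathrm{id},y},\qquad G_2=\gen{x,\mathrm{id}}.
\]
A sparse sequence $\sigma$ determines both an element of $\MM$ and an element of $\Sp$, and these ideals connect the two. Indeed, by Lemma \ref{L:basic}(v), for sparse $k$, $l$ and $\sigma$,
\begin{equation}\label{E:G}
\begin{aligned}
\gen{k,y\sigma}\subset G_1&\iff k\le\sigma+O(1),\\
\gen{x\sigma,l}\subset G_2&\iff l\ge\sigma-O(1).
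\end{aligned}
\end{equation}

\begin{theorem}\label{T:aut}
Every automorphism of $\LL$ or of $\PL$ equals $\Phi_{\varphi,\psi}$ for a unique pair $(\varphi,\psi)\in\QI\times\QI$.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{P:action}. Let $\Phi$ be an automorphism of $\PL$. Fix a frame with sequences $x,y$. By Theorem \ref{T:align}(i), $\Phi$ takes it to a frame, say with sequences $x',y'$. It takes the objects and operations of Proposition \ref{P:ops} for the first frame to those for the second. It thereby induces an automorphism of the structure of Theorem \ref{T:arith}, which must be the identity. That is,
\[
\Phi\gen{x\sigma,y}=\gen{x'\sigma,y'}\qquad(\sigma\in\MM).
\]
Define order automorphisms $\alpha,\beta$ of $\Sp$ by $\Phi\gen{k,y}=\gen{\alpha(k),y'}$ and $\Phi\gen{x,l}=\gen{x',\beta(l)}$. Then $\alpha(x)=x'$, $\beta(y)=y'$, and Proposition \ref{P:ops} gives
\begin{equation}\label{E:ab}
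\Phi\gen{k,l}=\gen{\alpha(k),\beta(l)},\quad\alpha(k\sigma)=\alpha(k)\sigma,\quad\beta(l\sigma)=\beta(l)\sigma.
\end{equation}

We show that $\alpha$ is composition with a single function. Write $\Phi(G_1)=\gen T$ with $(0,0)\in T$, and for $c\in\N$ put
\[
\varphi_c(j)=\max\{k\mid(k,l)\in T\text{ for some }l\le y'_j+c\}.
\]
We take $y'$ increasing and defined on all of $\N$. Then each $\varphi_c$ is nondecreasing, and it is unbounded because $\Phi(G_1)\ne F$. Applying $\Phi$ to \eqref{E:G}, we obtain for all sparse $k'$ and $\sigma$
\begin{equation}\label{E:key}
\begin{aligned}
k'\le\alpha(\sigma)+O(1)&\iff\gen{k',y'\sigma}\subset\Phi(G_1)\\
&\iff k'\le\varphi_c\sigma+O(1)\text{ for some }c.
\end{aligned}
\end{equation}
This has two consequences for every sparse $\sigma$.
\begin{enumerate}
\item[(a)] $\alpha(\sigma)\le\varphi_c\sigma+O(1)$ for some $c$, which may depend on $\sigma$.
\item[(b)] $\varphi_c\sigma\le\alpha(\sigma)+O(1)$ for every $c$.
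\end{enumerate}
For (a), take $k'=\alpha(\sigma)$. If (b) failed, we could choose $\kappa\in\MM$ such that $\varphi_c\sigma\kappa$ is sparse and $\varphi_c\sigma\kappa-\alpha(\sigma)\kappa\to\infty$. Since $\alpha(\sigma)\kappa=\alpha(\sigma\kappa)$, this would contradict \eqref{E:key} for $\sigma\kappa$ and $k'=\varphi_c\sigma\kappa$.

We claim that there is $c$ such that $\varphi_{c'}\le\varphi_c+O(1)$ for all $c'$. Otherwise, for every $c$ there are $c'$ and an infinite set $X_c$ along which $\varphi_{c'}-\varphi_c\to\infty$. Choose one sparse $\sigma$ that takes infinitely many values in each $X_c$. For this $\sigma$, (a) and (b) contradict each other. This proves the claim. With $\varphi=\varphi_c$ we conclude that
\[
\alpha(\sigma)=\varphi\sigma+O(1)\quad\text{for every sparse }\sigma.
\]

For $\beta$, write $\Phi(G_2)=\gen{T'}$ and put
\[
\psi_c(j)=\min\{l\mid(k,l)\in T'\text{ for some }k\ge x'_j-c\}.
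\]
These functions are well defined because $\Phi(G_2)\ne F$. They are nondecreasing, and they are unbounded because $T'$ is admissible. The second line of \eqref{E:G} shows that $l'\ge\beta(\sigma)-O(1)$ if and only if $l'\ge\psi_c\sigma-O(1)$ for some $c$. The preceding argument, with the inequalities reversed, yields $\psi=\psi_c$ such that $\beta(\sigma)=\psi\sigma+O(1)$ for every sparse $\sigma$.

The function $\varphi$ has bounded increments. Otherwise $\varphi(\sigma_i+1)-\varphi(\sigma_i)\to\infty$ for some sparse $\sigma$, although $\sigma$ and $\sigma+1$ are the same element of $\Sp$. Applying all this to $\Phi^{-1}$ and the second frame, we find a nondecreasing $\tilde\varphi$ with bounded increments that induces $\alpha^{-1}$. Then $\tilde\varphi\varphi-\mathrm{id}$ is bounded along every sparse sequence, hence bounded. So for some $c_1$ and all $m\ge n$,
\[
m-n-c_1\le\tilde\varphi\varphi(m)-\tilde\varphi\varphi(n)\le c_1(\varphi(m)-\varphi(n)).
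\]
Thus $\varphi\in\QI$, and likewise $\psi\in\QI$.

By \eqref{E:ab}, $\Phi$ and $\Phi_{\varphi,\psi}$ agree on all staircases. By Lemma \ref{L:basic}(iv), distinct principal ideals contain different sets of staircases. Hence $\Phi=\Phi_{\varphi,\psi}$ on $\PL$, and their extensions to $\LL$ agree.
\end{proof}

\begin{remark}
Let $N_\xi(t)$ be the number of indices $n$ with $\xi_n\ge1/t$. Then $(\xi)\subset(\eta)$ if and only if $N_\xi(t)\le cN_\eta(ct)$ for some $c$ and all $t$. So $\PL$ is also the lattice of growth types of nondecreasing functions, in the sense used for the growth of groups. The results on $\PL$ in this section and the next apply to that lattice as well.
\end{remark}

\section{Definability and undecidability}\label{S:6}

Compactness is not, on its face, a first order property. To work in $\LL$ we need a first order way of certifying that an ideal is principal.

\begin{proposition}\label{P:stairL}
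The set of staircases is definable with parameters in $\LL$.
\end{proposition}

\begin{proof}
Let $\theta_\varepsilon$ be the formula for $\equiv_\varepsilon$ provided by Theorem \ref{T:align}(ii). We assume nothing about its meaning when an argument is not a staircase.

Let $I$ be an ideal, $P$ a staircase and $\varepsilon\in\{1,2\}$. For an ideal $J$, let $J^\flat$ be the sum of $F$ and of all $R\sqsubseteq P$ such that $\theta_\varepsilon(L,R)$ holds for some part $L\ne F$ of $I$ with $L\subset J$. The map $J\mapsto J^\flat$ is definable from $I$, $P$ and the parameters of $\theta_\varepsilon$, and it preserves inclusion. Say that $I$ is \emph{tied} to $P$ if the following two conditions hold for one of the two values of $\varepsilon$.
\begin{enumerate}
\item[(a)] $J^\flat=P$ implies $I\subset J$.
\item[(b)] For every $M\subsetneq P$, the ideal $I$ is not contained in $\sum\{J\mid J^\flat\subset M\}$.
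\end{enumerate}

If $I$ is tied to $P$, then $I$ is principal. Indeed, let $M$ be the directed union of the ideals $J^\flat$ over all principal $J\subset I$. By (b), $M=P$. By compactness, $J^\flat=P$ for one such $J$, and then $I=J$ by (a).

Conversely, a staircase $I\equiv_\varepsilon P$ is tied to $P$. To see this, number the corners so that they correspond. Then $J^\flat=\sum\{P_X\mid I_X\subset J\}$, and (a) follows by compactness. If $I\subset J_1+\dots+J_n$ with every $J_r^\flat\subset M$, then Lemma \ref{L:basic}(ii) gives a partition with $I_{X_r}\subset J_r$. Hence every $P_{X_r}\subset M$, so $M=P$. This proves (b).

Fix a staircase $Z=\gen{x,y}$. Consider the ideals $I\ne F$ for which there is $I'\ne F$ such that $I'$ is tied to $Z$, $I$ is tied to $I'$, and both satisfy the condition of Theorem \ref{T:stair}. By that theorem, first $I'$ and then $I$ is a staircase. Every staircase $I=\gen{k,l}$ arises in this way, with $I'=\gen{k,y}$.
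\end{proof}

For any function $f:\N\to\N$ let $I_f=\gen{f,\mathrm{id}}$. Every principal ideal has this form, and we call $f$ a \emph{code} for $I_f$. By Lemma \ref{L:plane}(i), the relation $I_f\subset I_g$ is definable in second order arithmetic. A set $\mathcal F$ of functions is a code for the ideal $F+\sum_{f\in\mathcal F}I_f$.

\begin{proposition}\label{P:coord}
Fix a frame $(Z,\Delta)$ and let $f$ range over the functions in the copy of second order arithmetic that it provides. The map $f\mapsto I_f$ is definable in $\PL$ with parameters $Z,\Delta,G_1,G_2$. It is also definable with parameters in $\LL$.
\end{proposition}

\begin{proof}
All of Section \ref{S:4} is available in $\PL$ by Theorem \ref{T:align}(i). It is available in $\LL$, with parameters, by Theorem \ref{T:align}(ii) and Proposition \ref{P:stairL}.

Given a sparse function $\sigma$, Theorem \ref{T:arith}(ii) provides its germ in $\MM$. By \eqref{E:G}, its class in the first copy of $\Sp$ is the largest $k$ with $\gen{k,y\sigma}\subset G_1$. Its class in the second copy is the least $l$ with $\gen{x\sigma,l}\subset G_2$. So the map taking a pair of sparse functions $(\sigma,\sigma')$ to the staircase $\gen{\sigma,\sigma'}$ is definable.

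The inclusion $\gen{\sigma,\sigma'}\subset I_f$ is an arithmetical condition on $\sigma$, $\sigma'$ and $f$. Hence the set of staircases contained in $I_f$ is definable uniformly in $f$. By Lemma \ref{L:basic}(iv), in either lattice $I_f$ is the largest ideal all of whose staircases belong to this set.
\end{proof}

\begin{corollary}\label{C:PLdef}
$\PL$ is definable in $\LL$ without parameters.
\end{corollary}

\begin{proof}
By Proposition \ref{P:coord}, some formula $\pi(\,\cdot\,,\bar c)$ defines $\PL$ for a suitable tuple $\bar c$. Consider all the tuples $\bar c$ for which the set defined by $\pi(\,\cdot\,,\bar c)$ contains $F$, is closed under finite sums, and has the property that every ideal is a sum of its members. This is a first order condition on $\bar c$. By compactness each of these sets contains $\PL$, and one of them equals $\PL$. So $\PL$ is their intersection.
\end{proof}

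\begin{definition}
A relation on $\PL$ is \emph{expressible} if the corresponding relation on codes is definable in second order arithmetic. A relation on $\LL$ is \emph{expressible} if the corresponding relation on codes is definable in third order arithmetic.
\end{definition}

Operators and sequences are coded by reals, and norms and traces by sets of reals. So the usual notions of the subject are expressible on $\LL$. Examples are the product and the arithmetic mean, the trace class, and the properties of being countably generated, of being a Banach ideal, and of supporting a nonzero trace.

\begin{theorem}\label{T:def}
Let $\mathscr M$ be $\PL$ or $\LL$.
\begin{enumerate}
\item[(i)] A relation on $\mathscr M$ is definable from inclusion if and only if it is expressible and invariant under $\QI\times\QI$.
\item[(ii)] More generally, let $\mathcal R_1,\dots,\mathcal R_m$ be expressible relations. A relation $\mathcal R$ is definable in $(\mathscr M,\subset,\mathcal R_1,\dots,\mathcal R_m)$ if and only if it is expressible and is preserved by every $\Phi_{\varphi,\psi}$ that preserves $\mathcal R_1,\dots,\mathcal R_m$.
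\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the case $m=0$ of (ii). The conditions are necessary, because inclusion is expressible and automorphisms preserve definable relations.

For the converse, we may speak of principal ideals in either lattice, by Corollary \ref{C:PLdef}. Call a quadruple $\bar c=(Z,\Delta,G,G')$ of principal ideals \emph{good} if $(Z,\Delta)$ is a frame and the formula of Proposition \ref{P:coord}, read in $\PL$ with these parameters, defines a map $f\mapsto A_f$ from all functions onto $\PL$ such that
\[
A_f\subset A_g\iff I_f\subset I_g.
\]
The right-hand side is here a statement of arithmetic about $f$ and $g$, so goodness is a first order condition.

Every frame provides the standard model of second order arithmetic. Hence a good quadruple determines an automorphism $\Phi_{\bar c}$ of $\PL$, and so of $\LL$, by $\Phi_{\bar c}(I_f)=A_f$. By Proposition \ref{P:coord}, there is a good quadruple for which $\Phi_{\bar c}$ is the identity.

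In $\LL$ a frame also lets us quantify over subsets of $\mathcal P(\N)$. For $Y\subset\N$ put
\[
X(Y)=\Big\{2^n+\sum_{i\in Y,\ i<n}2^i\ \Big|\ n\in\N\Big\}.
\]
These sets are infinite, and any two distinct ones have finite intersection. The map $Y\mapsto Z_{X(Y)}$ is definable by Theorem \ref{T:arith}(i). Let an ideal $J$ represent the set $\{Y\mid Z_{X(Y)}\subset J\}$. By compactness and Lemma \ref{L:basic}(i), an arbitrary $\mathcal Y\subset\mathcal P(\N)$ is represented by $F+\sum_{Y\in\mathcal Y}Z_{X(Y)}$.

It follows that, for every expressible $\mathcal R$, the relation $\Phi_{\bar c}(\mathcal R)$ is definable uniformly in the good quadruple $\bar c$. One evaluates the arithmetical definition of $\mathcal R$ in the model given by the frame. In $\PL$, an argument $J$ is replaced by any $f$ with $A_f=J$. In $\LL$, it is replaced by the set $\{f\mid A_f\subset J\}$.

Now consider the formula
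\begin{quote}
there is a good $\bar c$ such that $\Phi_{\bar c}(\mathcal R_i)=\mathcal R_i$ for $i=1,\dots,m$, and $(J_1,\dots,J_r)\in\Phi_{\bar c}(\mathcal R)$.
\end{quote}
By Theorem \ref{T:aut}, each $\Phi_{\bar c}$ is some $\Phi_{\varphi,\psi}$. So under the hypothesis of (ii), every $\bar c$ allowed by the formula satisfies $\Phi_{\bar c}(\mathcal R)=\mathcal R$. At least one $\bar c$ is allowed. Therefore the formula defines $\mathcal R$.
\end{proof}

\begin{corollary}\label{C:theory}
The first order theory of $\PL$ is many-one equivalent to the theory of second order arithmetic, and that of $\LL$ to the theory of third order arithmetic. In particular, neither is decidable or recursively axiomatizable. There is a sentence in the language of inclusion that holds in $\LL$ if and only if the continuum hypothesis holds.
\end{corollary}

\begin{proof}
Codes translate lattice sentences effectively into arithmetic. Conversely, a sentence of arithmetic is true if and only if its translation holds for every frame. The continuum hypothesis is a sentence of third order arithmetic.
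\end{proof}

\begin{corollary}\label{C:two}
\begin{enumerate}
\item[(i)] The countably generated ideals, and the principal ideals with a $\Delta_{1/2}$ generator, form definable subsets of $\LL$.
\item[(ii)] An automorphism that fixes the two principal ideals $(\omega)$ and $(2^{-n})$ is the identity. With these two ideals as parameters, every expressible relation on $\PL$ or on $\LL$ is definable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Both classes are expressible. The first is invariant because automorphisms preserve sums and principal ideals. The second is invariant by \eqref{E:delta}.

(ii) If $\Phi_{\varphi,\psi}$ fixes $(\omega)$, then $\psi=\varphi$. The ideal $(2^{-n})$ is generated by the points $(j,2^j)$. If it is also fixed, there is $c$ such that for each $j$ some $j'$ satisfies $\varphi(j)\le j'+c$ and $2^{j'}\le\psi(2^j)+c$. Since $\psi(2^j)=O(2^j)$, we get $\varphi\le\mathrm{id}+O(1)$. The same holds for $\varphi^{-1}$, so $\varphi$ is the identity of $\QI$. Now apply Theorem \ref{T:def}(ii) to the two singletons.
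\end{proof}

\section{Applications to arithmetic mean ideals and products}\label{S:7}

The arithmetic mean of $\xi\in c_0^*$ is the sequence $(\xi_a)_n=\frac1n\sum_{j\le n}\xi_j$, and $I_a$ is the ideal generated by the $\xi_a$ with $\xi\in\Sigma(I)$. One has $(\xi)_a=(\xi_a)$, and $\xi_a$ always satisfies the $\Delta_{1/2}$-condition \cite[Section 2]{KW}.

The property of am-stability, $I=I_a$, is not determined by the order alone. Indeed, the automorphism $I\mapsto I^2$ takes the am-stable ideal $(\omega^{1/2})$ to $(\omega)$, which is not am-stable. In fact the arithmetic mean destroys every symmetry of the lattice.

\begin{theorem}\label{T:am}
If $\Phi$ is an automorphism of $\LL$ and $\Phi(I_a)=\Phi(I)_a$ for every principal ideal $I$, then $\Phi$ is the identity.
\end{theorem}

\begin{proof}
Since $\Phi$ fixes $F_a=(\omega)$, Theorem \ref{T:aut} gives $\Phi=\Phi_{\varphi,\varphi}$. It also fixes $(\omega)_a=\gen{\mathrm{id},g}$, where $g(j)=j-\lfloor\log_2(j+1)\rfloor$. By \eqref{E:delta}, $\varphi g=g\varphi+O(1)$. Evaluating at $2^t$ and using $\varphi(2^t)\asymp2^t$, we obtain
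\begin{equation}\label{E:log}
\varphi(2^t)-\varphi(2^t-t)=t+O(1).
\end{equation}

We need one computation. Let $k$, $l$, $k-l$, $m$ and $n$ be sparse, with $k_i\le m_i\le l_{i+1}$. After discarding finitely many terms, $\gen{k,l}$ is generated by $\xi=\sum_j\chi_{(k_j,l_j)}$, and
\[
(\xi_a)_{2^{m_i}}=\sum_{j\le i}2^{k_j-l_j-m_i}+\sum_{j>i}2^{-l_j}\asymp2^{k_i-l_i-m_i}.
\]
Because $\xi_a$ satisfies the $\Delta_{1/2}$-condition, it follows that
\begin{equation}\label{E:mean}
\gen{m,n}\subset\gen{k,l}_a\iff m-n\le k-l+O(1).
\end{equation}

Suppose that $t-\varphi(t)$ is unbounded above. Starting from $t_0=l_1=1$, choose $t_i$ inductively so that
\[
t_i>i\,t_{i-1},\qquad l_i+t_i\le2^{t_i},\qquad\varphi(l_i+t_i)\le t_i-i,
\]
and put
\[
k_i=l_i+t_i,\qquad m_i=l_{i+1}=2^{t_i},\qquad n_i=m_i-t_i.
\]
By \eqref{E:mean}, $\gen{m,n}\subset\gen{k,l}_a$. Applying $\Phi$ gives $\gen{\varphi m,\varphi n}\subset\gen{\varphi k,\varphi l}_a$.

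Formula \eqref{E:mean} applies to the new sequences too. Indeed, $\varphi$ is nondecreasing and preserves sparseness, and $\varphi(k_i)-\varphi(l_i)\asymp t_i$ is sparse because $t_i/t_{i-1}\to\infty$. Together with \eqref{E:log}, it yields
\[
t_i-O(1)\le\varphi(m_i)-\varphi(n_i)\le\varphi(k_i)-\varphi(l_i)+O(1)\le t_i-i+O(1),
\]
a contradiction. So $\varphi\ge\mathrm{id}-O(1)$. The same argument applies to $\Phi^{-1}$, and hence $\varphi$ is the identity of $\QI$.
\end{proof}

Let $[I,B(H)]$ be the linear span of the commutators of operators in $I$ with bounded operators. By \cite[Theorem 5.6]{DFWW}, a positive compact operator with s-number sequence $\xi$ belongs to $[I,B(H)]$ if and only if $\xi_a\in\Sigma(I)$. Since ideals are spanned by their positive elements, $J_a$ is the smallest ideal $I$ with $J\subset[I,B(H)]$. Theorems \ref{T:def}(ii) and \ref{T:am} now give the following.

\begin{corollary}\label{C:am}
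A relation on $\PL$ or on $\LL$ is definable from inclusion and the arithmetic mean if and only if it is expressible. The same holds with the relation $J\subset[I,B(H)]$ in place of the arithmetic mean. In particular, the product of ideals and the class of Banach ideals are definable in $(\LL,\subset,I\mapsto I_a)$.
\end{corollary}

In contrast, the product leaves a large group of symmetries, and so it does not define the arithmetic mean.

\begin{proposition}
The automorphism $\Phi_{\varphi,\psi}$ preserves products if and only if $\psi(l)=pl+O(1)$ for some real $p>0$. Thus the automorphism group of the semiring of ideals is $\QI\times\mathbb R_{>0}$, the second factor acting by $I\mapsto I^p$.
\end{proposition}

\begin{proof}
The standard identity $(\xi)(\eta)=(\xi\eta)$ gives $\gen{k,l}\gen{k,l'}=\gen{k,l+l'}$ for nondecreasing unbounded $k,l,l'$. Any two principal ideals other than $F$ can be written in this way with $k=\mathrm{id}$. Also $FI=F$ for all $I$, and products commute with directed unions. So the condition is sufficient.

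Conversely, if products are preserved, then $\psi(l+l')-\psi(l)-\psi(l')$ is bounded along all pairs of sparse sequences, by Lemma \ref{L:basic}(iii). It is also bounded when one variable is bounded, since $\psi$ has bounded increments. So it is bounded on $\N^2$. Then $\lim_j2^{-j}\psi(2^jl)$ exists, is additive in $l$, and differs from $\psi$ by a bounded function.
\end{proof}

\section{Unions of chains and gaps}\label{S:8}

Assuming the continuum hypothesis, Kaftal and Weiss proved statements (ii) and (iii) of the next theorem \cite[Proposition 4.4 and Corollary 4.5]{KW}. They asked whether an additional axiom is required.

\begin{theorem}\label{T:CH}
The following are equivalent.
\begin{enumerate}
\item[(i)] The continuum hypothesis holds.
\item[(ii)] Every ideal is the union of a chain of countably generated ideals.
\item[(iii)] Every Banach ideal is the union of a chain of principal ideals.
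\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to construct a Banach ideal $I$ that can be the union of a chain of countably generated ideals only if (i) holds.

Let $P$ be the staircase with corners $p_i=(2i^2,i^2)$, $i\in\N$. For a compact operator $V$ put
\[
\nu_i(V)=2^{-i^2}\sum_{n\le2^{2i^2}}s_n(V).
\]
Each $\nu_i$ is a multiple of a Ky Fan norm, and the operators with $\sup_i\nu_i(V)<\infty$ form a Banach ideal under this supremum. For nonempty $X$, the diagonal operator $V_X$ with entries $\sum_{j\in X}\chi_{p_j}$ generates $P_X$, and
\[
\nu_i(V_X)=\sum_{j\in X}2^{-|i^2-j^2|}=1_X(i)+o(1).
\]
Let $\mathcal A$ be a family of $2^{\aleph_0}$ infinite subsets of $\N$ with pairwise finite intersections. Let $I$ be the closure of $\sum_{X\in\mathcal A}P_X$ in this Banach ideal.

For $X\in\mathcal A$, let $N_X$ consist of the $V\in I$ such that $\nu_i(V)\to0$ along $X$. It is a closed ideal that contains $P_Y$ for every other $Y\in\mathcal A$, but does not contain $P_X$. Each $V\in I$ lies in the closure of a countable sum of ideals $P_Y$, so it lies in $N_X$ for all but countably many $X$. Hence a countably generated subideal of $I$ contains $P_X$ for only countably many $X\in\mathcal A$.

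If $I$ is the union of a chain of such subideals, then $\mathcal A$ is the union of a chain of countable sets. Choose $\aleph_1$ elements of $\mathcal A$ and, for each, a member of the chain containing it. No member of the chain contains all the chosen members, so these are cofinal. Therefore $2^{\aleph_0}=|\mathcal A|\le\aleph_1$.
\end{proof}

A \emph{gap} is a pair of ideals $I\subsetneq J$ with no ideal strictly between them. Recall that our ideals are nonzero. In \cite[Section 3]{KW} gaps are obtained from Zorn's Lemma, and it is asked whether their existence is equivalent to it. The results of Section \ref{S:2} need no more than the axiom of dependent choice, DC.

\begin{theorem}[ZF + DC]\label{T:gap}
The lattice $\LL$ has a gap if and only if there is a nonprincipal ultrafilter on $\N$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be such an ultrafilter and $P$ a staircase. Let $M$ be the sum of the principal ideals $A\subset P$ that contain no $P_X$ with $X\in\mathcal U$. By compactness and Lemma \ref{L:basic}(ii), $M\ne P$. A principal ideal $A\subset P$ that is not contained in $M$ contains some $P_X$ with $X\in\mathcal U$. Since $P_{\N\setminus X}\subset M$, we get $A+M=P$. So $M\subsetneq P$ is a gap.

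Conversely, let $I\subsetneq J$ be a gap. Choose a principal ideal contained in $J$ but not in $I$, generated by points $t_0,t_1,\dots$ that increase strictly in both coordinates. Put
\[
T_n=\{t_i\mid n^2\le i<(n+1)^2\},\qquad L(X)=\Big\langle\bigcup_{n\in X}T_n\Big\rangle.
\]
Let $N$ be the set of even numbers or the set of odd numbers, chosen so that $L(N)\not\subset I$. Put $\mathcal U=\{X\subset N\mid L(X)\not\subset I\}$. This family contains $N$, contains no finite set, and is closed upwards in $N$. If it contains $X\cup Y$, then it contains $X$ or $Y$. To see that it is a nonprincipal ultrafilter on $N$, it remains to show that it has no two disjoint members.

Suppose that $X,Y\in\mathcal U$ are disjoint. Since $I\subsetneq J$ is a gap, $I+L(X)=I+L(Y)=J$. By compactness there is a principal $A\subset I$ with $L(N)\subset A+L(X)$ and $L(N)\subset A+L(Y)$. If $n\in N$ and $t\in T_n$, then $n$ is missing from $X$ or from $Y$, and so
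\[
\max\big(d(t,L(X)),d(t,L(Y))\big)\ge2n-1.
\]
By \eqref{E:minmax}, $d(t,A)$ is bounded over all these $t$. Thus $L(N)\subset A\subset I$, a contradiction.
\end{proof}

The existence of a nonprincipal ultrafilter on $\N$ is not provable in ZF + DC, since it fails when all sets of reals have the Baire property \cite{Sh}. Nor does it imply the axiom of choice over ZF + DC \cite{Pi}. So the existence of gaps requires some choice beyond DC, but is strictly weaker than Zorn's Lemma.

\begin{thebibliography}{99}

\bibitem{ACM}
Alperin, J. L., Covington, J., and Macpherson, D., \textit{Automorphisms of quotients of symmetric groups,} Ordered Groups and Infinite Permutation Groups (W. C. Holland, ed.), Kluwer, 1996, pp.~231--247.

\bibitem{Bl}
Blass, A., \textit{Near coherence of filters, II: Applications to operator ideals, the Stone--\v Cech remainder of a half-line, order ideals of sequences, and slenderness of groups,} Trans. Amer. Math. Soc. \textbf{300} (1987), pp.~557--581.

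\bibitem{BS}
Blass, A. and Shelah, S., \textit{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed,} Ann. Pure Appl. Logic \textbf{33} (1987), pp.~213--243.

\bibitem{BW}
Blass, A. and Weiss, G., \textit{A characterization and sum decomposition for operator ideals,} Trans. Amer. Math. Soc. \textbf{246} (1978), pp.~407--417.

\bibitem{BPS}
Brown, A., Pearcy, C., and Salinas, N., \textit{Ideals of compact operators on Hilbert space,} Michigan Math. J. \textbf{18} (1971), pp.~373--384.

\bibitem{Ca}
Calkin, J. W., \textit{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space,} Ann. of Math. (2) \textbf{42} (1941), pp.~839--873.

\bibitem{DFWW}
Dykema, K., Figiel, T., Weiss, G., and Wodzicki, M., \textit{Commutator structure of operator ideals,} Adv. Math. \textbf{185} (2004), pp.~1--79.

\bibitem{Fa}
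Farah, I., \textit{All automorphisms of the Calkin algebra are inner,} Ann. of Math. (2) \textbf{173} (2011), pp.~619--661.

\bibitem{FGVV}
Farah, I., Ghasemi, S., Vaccaro, A., and Vignati, A., \textit{Corona rigidity,} arXiv:2201.11618.

\bibitem{KWt}
Kaftal, V. and Weiss, G., \textit{Traces on operator ideals and arithmetic means,} J. Operator Theory \textbf{63} (2010), pp.~3--46.

\bibitem{KW}
Kaftal, V. and Weiss, G., \textit{$B(H)$ lattices, density and arithmetic mean ideals,} Houston J. Math. \textbf{37} (2011), pp.~233--283. Numbering refers to the arXiv version of July 2007.

\bibitem{PW}
Phillips, N. C. and Weaver, N., \textit{The Calkin algebra has outer automorphisms,} Duke Math. J. \textbf{139} (2007), pp.~185--202.

\bibitem{Pi}
Pincus, D., \textit{Adding dependent choice to the prime ideal theorem,} Logic Colloquium 76, North-Holland, 1977, pp.~547--565.

\bibitem{Sa}
Salinas, N., \textit{Symmetric norm ideals and relative conjugate ideals,} Trans. Amer. Math. Soc. \textbf{188} (1974), pp.~213--240.

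\bibitem{San}
Sankaran, P., \textit{On homeomorphisms and quasi-isometries of the real line,} Proc. Amer. Math. Soc. \textbf{134} (2006), pp.~1875--1880.

\bibitem{Sh}
Shelah, S., \textit{Can you take Solovay's inaccessible away?} Israel J. Math. \textbf{48} (1984), pp.~1--47.

\bibitem{ST}
Shelah, S. and Truss, J. K., \textit{On distinguishing quotients of symmetric groups,} Ann. Pure Appl. Logic \textbf{97} (1999), pp.~47--83.

\bibitem{Sl}
Slaman, T. A., \textit{Degree structures,} Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, pp.~303--316.

\bibitem{Tr}
Truss, J. K., \textit{On recovering structures from quotients of their automorphism groups,} Ordered Groups and Infinite Permutation Groups (W. C. Holland, ed.), Kluwer, 1996, pp.~63--95.

\bibitem{Ze}
Zeeman, E. C., \textit{Causality implies the Lorentz group,} J. Math. Phys. \textbf{5} (1964), pp.~490--493.

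\end{thebibliography}
\end{document}
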